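# A short computer-free proof of the periodicity of the sin²-algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpenkov proved that his sin²-algorithm, a variant of the Jacobi–Perron algorithm, is eventually periodic exactly for triples of conjugate totally real cubic vectors. Both known proofs are computer-assisted. We give a short proof that can be checked by hand and uses neither Klein sails nor Dirichlet's unit theorem. It also shows that the algorithm's second preliminary stage is unnecessary, as Karpenkov conjectured, and it extends in a few lines to complex cubic fields.

## 1. The algorithm and the results

### Definitions

We follow [1, 2, 3]. A *state* is a triple $s=(\xi,\nu_1,\nu_2)$ of linearly independent vectors in $\mathbb R^3$, where $\xi=(x,y,z)$ and $x\ge y\ge z>0$. Two states are identified if corresponding vectors are proportional. Let $\vartheta(s)\in(0,\pi/2]$ be the angle between the planes $\langle\xi,\nu_1\rangle$ and $\langle\xi,\nu_2\rangle$. With $n_i=\xi\times\nu_i$, put

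$$
H(s)=\frac1{\sin\vartheta(s)}=\frac{|n_1|\,|n_2|}{|n_1\times n_2|}=\frac{|n_1|\,|n_2|}{|\det(\xi,\nu_1,\nu_2)|\,|\xi|}. \tag{1}
$$

The *moves* are the matrices

$$
V_{\alpha,\beta;\gamma}=\begin{pmatrix}1&\gamma&\alpha\\0&1&\beta\\0&0&1\end{pmatrix},\qquad
W=\begin{pmatrix}1&1&0\\0&1&0\\1&0&1\end{pmatrix},
$$

where $\alpha,\beta,\gamma$ are non-negative integers, not all zero. A move $M$ is a change of basis. It multiplies $\xi,\nu_1,\nu_2$ by $M^{-1}$, and it multiplies a normal vector $m$ of a plane by $M^{T}$. We mark the results by primes:

$$
\begin{array}{lll}
V_{\alpha,\beta;\gamma}:&\xi'=(x-\alpha z-\gamma(y-\beta z),\ y-\beta z,\ z),& m'=(m_1,\ m_2+\gamma m_1,\ m_3+\alpha m_1+\beta m_2);\\[2pt]
W:&\xi'=(x-y,\ y,\ y+z-x),& m'=(m_1+m_3,\ m_1+m_2,\ m_3).
\end{array}
$$

A move is *admissible* if $\xi'$ has non-negative coordinates. The map $\Phi$ applies the admissible move that maximizes $\sin^2\vartheta$, that is, minimizes $H$. Ties are broken by a fixed ordering of the moves. Then $\Phi$ permutes the coordinates to put those of $\xi'$ in decreasing order, which does not change $H$.

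Call a vector *mixed* if it has both a positive and a negative coordinate. A state is *separating* if $\nu_1$ and $\nu_2$ are both mixed. The **sin²-algorithm** runs as follows.

- **Stage 1.** Change signs and permute coordinates to obtain a state.
- **Stage 2.** Let $p_j/q_j$ be the convergents of $x/y$. Try the bases $(p_{2j+1}e_1+q_{2j+1}e_2,\ p_{2j}e_1+q_{2j}e_2,\ e_3)$ for $j=0,1,\dots$, until $\nu_1,\nu_2$ are both mixed or the continued fraction ends. Then sort the coordinates.
- **Main stage.** Iterate $\Phi$. Stop if a coordinate of $\xi$ becomes zero.

The algorithm is *eventually periodic* if the main stage runs forever and its sequence of states is eventually periodic. Its output, the sequence of matrices used, is then eventually periodic too. This is the meaning used in the proof in [1] and made explicit in [3]; see also the remark in Section 5.

A triple is in *$\mathbb Z$-general position* if no plane spanned by two of its vectors contains a non-zero integer vector. It is *conjugate cubic* if, after rescaling the three vectors, the coordinates of $\xi$ form a $\mathbb Q$-basis of a cubic field $F\subset\mathbb R$ and $\nu_i=\sigma_i(\xi)$, where $\sigma_1,\sigma_2$ are the other two embeddings of $F$. Equivalently, it is an eigenbasis of an integer matrix with irreducible characteristic polynomial. Such a triple is always in $\mathbb Z$-general position: the three coefficients of a rational vector in this basis are conjugate, so they vanish together.

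**Theorem 1** (Karpenkov [1]). *Let $\xi,\nu_1,\nu_2\in\mathbb R^3$ be linearly independent and in $\mathbb Z$-general position.*

*(a) The sin²-algorithm is eventually periodic if and only if the triple is conjugate cubic.*

*(b) Let the triple be conjugate cubic, and consider the separating states $s$ obtained by writing it in bases of $\mathbb Z^3$. Then (i) for each $\varepsilon>0$, only finitely many satisfy $\sin\vartheta(s)>\varepsilon$; and (ii) only finitely many satisfy $\sin\vartheta(\Phi s)\le\sin\vartheta(s)$.*

### Previous proofs

Theorem 1 answers Hermite's problem in the totally real case. The original proof [1] obtains (b)(i) from Klein sails and the action of the Dirichlet group. It obtains (b)(ii) in five further sections, which end with nineteen cases, most of them verified in Maple.

In August 2026, Tagnon [4] proved periodicity of a complex version of the algorithm, conditionally on a contraction hypothesis. In November 2026, Karpenkov [3] settled the complex case by showing that some move increases $\sin^2\vartheta$ whenever $\sin^2\vartheta<400/10201$. He deduced the real analogue of this inequality, which reduces (b)(ii) to (b)(i) and so gives a second proof of Theorem 1. The inequality is verified by computer on 16507 boxes and is formalized in Lean. I know of no earlier proof without a computer.

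### What is new

We derive Theorem 1 from two elementary statements. The first is a uniform contraction inequality.

**Theorem 2.** *There is an absolute constant $K$ such that every state $s$ has an admissible move after which $H$ is at most $0.99\,H(s)+K$. Hence $H(\Phi s)\le 0.99\,H(s)+K$.*

The second is Proposition 6, which encodes a cubic state by a vector of algebraic integers whose conjugates are $O(H)$. It replaces all the geometry of sails. Together they also prove the conjecture of [1, §9] that Stage 2 can be omitted.

**Theorem 3.** *For every conjugate cubic state $s$, separating or not, the sequence $\Phi^k s$ is eventually periodic.*

Section 6 extends Theorems 2 and 3 to the complex algorithm of [3].

The two-part scheme of descent and finiteness, the termination of Stage 2, and the easy "only if" argument are Karpenkov's [1]. Formula (1) and the transformation rule (5) also appear in [4] and [3]. We do not optimize $K$, and we do not recover the numerical threshold of [3], which periodicity does not require.

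## 2. The contraction lemma

Fix $\xi=(x,y,z)$ with $x\ge y\ge z>0$. For a move $M$ and a non-zero vector $m\perp\xi$, put

$$
\kappa=\frac{|\xi|}{|\xi'|},\qquad Q(m)=\kappa\,\frac{|m'|^2}{|m|^2}.
$$

When $\vartheta$ is small, the two planes have almost the same normal $n$, and by (1) a move multiplies $H$ by about $Q(n)$. So we look for a move that shortens $n$ without shortening $\xi$ too much.

**Lemma 4.** *There is an absolute constant $K\ge1$ with the following property. For every $\xi$ as above and every non-zero $n\perp\xi$, some admissible move satisfies*

$$
Q(n)\le0.99\qquad\text{and}\qquad Q(m)\le K\ \text{ for all non-zero } m\perp\xi .
$$

**Proof.** A matrix with $Q(n)<1$ is not the identity, so we need not check that $\alpha,\beta,\gamma$ are not all zero. Since $\xi=M\xi'$, we have $\kappa\le\|M\|$ and $Q(m)\le\|M\|^3$, in the operator norm. Apart from two families, all moves below belong to a fixed finite set. The bound $Q(m)\le K$ therefore needs checking only for those two families.

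We first record bounds for six small moves. In each row, the last column implies $Q(n)\le0.99$.

| Move | Bound on $\kappa$ | It suffices that |
|---|---|---|
| $V_{1,0;0},\ V_{0,1;0}$ | $\sqrt2$ | $\lvert n'\rvert^2\le\frac7{10}\lvert n\rvert^2$ |
| $V_{0,0;1}$ | $1.62$ | $\lvert n'\rvert^2\le\frac35\lvert n\rvert^2$ |
| $V_{1,0;1},\ V_{0,1;1},\ W$ | $1.94$ | $\lvert n'\rvert^2\le\frac12\lvert n\rvert^2$ |

In the first row, $2|\xi'|^2-|\xi|^2$ equals $(x-2z)^2+y^2-z^2$ or $(y-2z)^2+x^2-z^2$, so it is non-negative. In the second row, $\|M\|=(1+\sqrt5)/2$. In the third row, $M^TM$ has characteristic polynomial $f(t)=(t-1)(t^2-4t+1)$ or $f(t)+t$, so $\|M\|^2\le2+\sqrt3<1.94^2$.

The move $V_{1,0;1}$ is admissible when $x\ge y+z$, and $W$ is admissible when $x\le y+z$. The other four are always admissible. We may rescale $n$ by any non-zero number and $\xi$ by any positive number.

**Case 1: $n=(p,q,-1)$ with $|p|,|q|\le0.1$.** Scale $\xi$ so that $z=1$. Take $\alpha=\lfloor 3x/4\rfloor$, $\beta=\lfloor 3y/4\rfloor$ and $\gamma=0$. Then

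$$
\xi'=\left(\tfrac x4+\epsilon_1,\ \tfrac y4+\epsilon_2,\ 1\right),\qquad m'=\left(m_1,\ m_2,\ \tfrac{m_3}4-\epsilon_1m_1-\epsilon_2m_2\right)
$$

for all $m\perp\xi$, where $0\le\epsilon_i<1$. So the move is admissible, $\kappa\le4$, and $Q(m)$ is bounded by an absolute constant. Moreover $Q(n)\le4\,(0.02+0.45^2)=0.89$.

**Case 2: $n=(p,q,-1)$ with $0\le q\le1.05$, outside Case 1.** From $px+qy=z$ we get $-q\le p\le1$. Hence $\mu=\max(p,q)$ equals $\max(|p|,|q|)$ and lies in $(0.1,\,1.05]$. Use $V_{1,0;0}$ if $\mu=p$, and $V_{0,1;0}$ otherwise. Then $n'=(p,q,\mu-1)$, so

$$
\frac{|n'|^2}{|n|^2}\le1-\frac{\mu(2-\mu)}{1+2\mu^2}. \tag{2}
$$

If $\mu\ge0.2$, the right side is at most $\frac7{10}$, because $16\mu^2-20\mu+3<0$ on $[0.2,\,1.05]$.

If $\mu<0.2$, the right side of (2) is at most $1-\frac53\mu$. Also $|\xi'|\ge|\xi|-z$ and $z=px+qy\le\sqrt2\,\mu|\xi|$. Therefore

$$
Q(n)\le\frac{1-\frac53\mu}{1-\sqrt2\,\mu}\le1-\frac\mu4<0.99 .
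$$

**The remaining normals.** A normal with first coordinate $0$ is proportional to $(0,z/y,-1)$ and has been treated. So write

$$
n=(1,-b,-c),\qquad x=by+cz,\qquad N=|n|^2=1+b^2+c^2 .
$$

If $b\le0$, then $c>|b|$, and $n/c$ falls under Case 1 or 2. The same is true of $n/c$ if $b>0$ and $c\le-\frac{20}{21}b$. Excluding Case 1 as well, we may assume

$$
b>0,\qquad -\tfrac{20}{21}\,b<c<10\max(1,b). \tag{3}
$$

**Case 3: $N\ge10$.** Let $\beta=0$ if $c\ge0$, and $\beta=1$ otherwise. Put $\tilde y=y-\beta z$ and $\tilde c=c+\beta b$. Then

$$
\tilde y\ge0,\qquad 0\le\tilde c\le\max(b,c),\qquad x=b\tilde y+\tilde cz .
$$

Scale $\xi$ so that $\tilde y^2+z^2=1$. By Cauchy–Schwarz,

$$
x^2\le b^2+\tilde c^{\,2}\le2N-2,\qquad y^2+z^2\le3. \tag{4}
$$

For a number $\lambda\in(0,1]$ chosen below, take $\gamma=\lfloor\lambda b\rfloor$ and $\alpha=\lfloor\lambda\tilde c\rfloor$. With $u=b-\gamma\ge0$ and $v=\tilde c-\alpha\ge0$, the move $V_{\alpha,\beta;\gamma}$ gives

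$$
n'=(1,-u,-v),\qquad \xi'=(u\tilde y+vz,\ \tilde y,\ z).
$$

In particular it is admissible.

*If $N\le300$, take $\lambda=1$.* Only finitely many moves arise. With $t=\min(u,v)\in[0,1)$, we have $|n'|^2\le2+t^2$ and $|\xi'|^2\ge1+t^2$. By (4),

$$
Q(n)^2\le\frac{(2+t^2)^2}{1+t^2}\cdot\frac{2N+1}{N^2}\le\frac92\cdot\frac{21}{100}<0.99^2 .
$$

*If $N>300$, take $\lambda=3/4$.* Now $u-b/4$ and $v-\tilde c/4$ lie in $[0,1)$. So the first coordinate of $\xi'$ is at least $x/4$, and (4) gives

$$
\kappa\le4,\qquad |n'|\le\tfrac14\sqrt{2N}+\sqrt3<0.46\sqrt N .
$$

Hence $Q(n)<0.85$. To bound $Q(m)$, note that (3) gives $x\ge by/21$, and then $\alpha,\gamma\le\max(b,c)\le210\,x/y$. Every $m\perp\xi$ has $|m_1|\le2|m|\,y/x$. Thus $|m'|/|m|$, and with it $Q(m)$, is bounded by an absolute constant.

**Case 4: $N<10$.** Here $b,|c|<3$, and we use the six small moves. We repeatedly use the fact that a convex function on an interval or polygon attains its maximum at a vertex.

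**(a) $b\ge1$ and $|c|\le\frac35b$.** Use $V_{0,0;1}$, so $n'=(1,1-b,-c)$. The condition $|n'|^2\le\frac35N$ reads $N\le5b-\frac52$. For $b\ge\frac52$ it holds because $N<10$. For $1\le b\le\frac52$ we have $N\le1+\frac{34}{25}b^2\le5b-\frac52$, by checking the two endpoints.

**(b) $b\ge1$ and $c\le-\frac35b$.** Use $V_{0,1;1}$, so $n'=(1,1-b,-b-c)$. Since $0<b+c\le\frac25b$,

$$
2|n'|^2-N\le\tfrac{24}{25}b^2-4b+3 .
$$

The right side is negative at $b=1$ and at $b=3$.

**(c) $b\ge1$, $c\ge\frac35b$ and $x\ge y+z$.** Use $V_{1,0;1}$, so $n'=(1,1-b,1-c)$. Then

$$
2|n'|^2-N=(b-2)^2+(c-2)^2-3\le1+\left(\tfrac75\right)^2-3<0 .
$$

Two possibilities remain.

- $b\ge1$, $c\ge\frac35b$ and $x<y+z$. Then $c<1$, so $(b,c)\in[1,2]\times[0,1]$.
- $b<1$. Then $by+cz\ge y$ gives $c\ge1-b$, so $(b,c)$ lies in the quadrilateral $0\le b\le1$, $1-b\le c\le3$.

Cut the quadrilateral along the three segments joining $(\frac12,\frac45)$ to $(\frac15,\frac45)$, $(\frac12,\frac12)$ and $(1,1)$. Attach the square $[1,2]\times[0,1]$ to the lower right piece. This gives the three polygons below. In (e) and (f) the move $W$ is admissible, because either $x<y+z$ is assumed or $b,c\le1$.

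**(d) The polygon $(0,1),(\frac15,\frac45),(\frac12,\frac45),(1,1),(1,3),(0,3)$.** Use $V_{1,0;0}$, so $n'=(1,-b,1-c)$. The convex function

$$
10|n'|^2-7N=3b^2+3c^2-20c+13
$$

takes the values $-4,\,-0.96,\,-0.33,\,-1,\,-17,\,-20$ at the vertices.

**(e) The polygon $(\frac12,\frac12),(\frac12,\frac45),(1,1),(2,1),(2,0),(1,0)$.** Use $W$, so $n'=(1-c,1-b,-c)$. The convex function

$$
2|n'|^2-N=b^2-4b+3c^2-4c+3
$$

takes the values $0,\,-0.03,\,-1,\,-2,\,-1,\,0$ at the vertices.

**(f) The triangle $\frac15\le b\le\frac12$, $1-b\le c\le\frac45$.** Use $W$ again, with a sharper bound on $\kappa$. Put $w=y+z-x$, so $\xi'=(x-y,y,w)$. We have

$$
0<(1-b)y=cz-(x-y)\le cw,\qquad xw\le\left(\tfrac{y+z}2\right)^2\le y^2 .
$$

Consequently

$$
|\xi'|^2\ge y^2+w^2\ge\frac{w^2}{y^2}\,(x^2+y^2)\ge\frac{(1-b)^2}{c^2}\cdot\frac23\,|\xi|^2,
$$

so $\kappa\le\sqrt{3/2}\;c/(1-b)$. Next,

$$
(1-b)N-|n'|^2=b(1-b^2-c^2)-(1-c)^2
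$$

is concave in $c$. At $c=1-b$ it equals $b^2(1-2b)\ge0$. At $c=\frac45$ it equals $0.36\,b-b^3-0.04$, which is concave in $b$ and positive at $b=\frac15$ and $b=\frac12$. Hence $|n'|^2\le(1-b)N$, and

$$
Q(n)\le\sqrt{3/2}\;c\le\sqrt{3/2}\cdot\tfrac45<0.99 .\qquad\blacksquare
$$

## 3. Proof of Theorem 2

Every move has determinant $1$, so $(M^Tn)\times(M^Tm)=M^{-1}(n\times m)$. If $n,m\perp\xi$, then $n\times m$ is a multiple of $\xi$, and therefore

$$
|n'\times m'|=|n\times m|/\kappa. \tag{5}
$$

Choose an orthonormal basis $n,m$ of $\xi^\perp$ such that the two planes of $s$ have normals $n$ and $n\cos\vartheta+m\sin\vartheta$. Apply the move that Lemma 4 gives for $n$. By (1) and (5), the new value of $H$ is

$$
\frac{\kappa\,|n'|\,\big|n'\cos\vartheta+m'\sin\vartheta\big|}{\sin\vartheta}\ \le\ Q(n)\,H(s)+\sqrt{Q(n)Q(m)}\ \le\ 0.99\,H(s)+K.\qquad\blacksquare
$$

## 4. Finiteness

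For a constant $C$, consider the following condition on a state:

$$
z\,|\nu_i|\le C\,|\xi\times\nu_i|\qquad(i=1,2). \tag{6}
$$

It is unaffected by rescaling the vectors.

**Lemma 5.** *Every separating state satisfies (6) with $C=\sqrt3$. For any state $s$, there is a constant $C$ such that all the states $\Phi^ks$ satisfy (6).*

**Proof.** Let $v$ be mixed. Let $v_j$ be a coordinate of largest modulus, and let $v_l$ have the opposite sign. Then

$$
|\xi\times v|\ge|\xi_lv_j-\xi_jv_l|\ge z|v_j|\ge z|v|/\sqrt3. \tag{7}
$$

This proves the first claim.

A mixed vector stays mixed under a move: $M$ has non-negative entries, so if $M^{-1}v$ is not mixed, neither is $v$. Now let $\nu$ be $\nu_1$ or $\nu_2$ in the initial state. Since $\nu$ is not parallel to $\xi$, the vector $\nu-t\xi$ is mixed for all $t$ in a non-empty open interval. Choose $t_1\ne t_2$ in it. Then

$$
\nu=\frac{t_2(\nu-t_1\xi)-t_1(\nu-t_2\xi)}{t_2-t_1}.
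$$

Follow the orbit without rescaling the vectors. The two vectors in parentheses stay mixed, and the cross product of $\xi$ with either of them is $\xi\times\nu$. So (7) gives (6) for $\nu$ with $C=\sqrt3\,(|t_1|+|t_2|)/|t_2-t_1|$. Take the larger of the constants for $\nu_1$ and $\nu_2$. ∎

**Proposition 6.** *Fix a conjugate cubic triple and constants $C,R$. Among the states obtained by writing the triple in bases of $\mathbb Z^3$, only finitely many satisfy both (6) and $H\le R$.*

**Proof.** Scale the triple so that the coordinates of $\xi$ lie in the ring of integers $\mathcal O_F$ and $\nu_i=\sigma_i(\xi)$. These properties, and the number $D=|\det(\xi,\nu_1,\nu_2)|$, do not depend on the basis of $\mathbb Z^3$.

Consider a state satisfying (6) and $H\le R$. Let $z_i=\sigma_i(z)$ be the last coordinate of $\nu_i$. Up to sign, the coordinates of $z\nu_i-z_i\xi$ are $0$ and two of the coordinates of $n_i=\xi\times\nu_i$. With (6) this gives

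$$
z|\nu_i|\le C|n_i|,\qquad |z_i|\,|\xi|\le(C+1)|n_i|. \tag{8}
$$

The number $z_1z_2=\mathrm{Norm}_{F/\mathbb Q}(z)/z$ is a non-zero element of $\mathcal O_F$. Consider the vector $\eta=z_1z_2\,\xi\in\mathcal O_F^3$ and its conjugates:

$$
\eta=z_1z_2\,\xi,\qquad\sigma_1(\eta)=zz_2\,\nu_1,\qquad\sigma_2(\eta)=zz_1\,\nu_2 .
$$

By (8) and (1), each of these three vectors has length at most

$$
(C+1)^2\,\frac{|n_1||n_2|}{|\xi|}=(C+1)^2DH\le(C+1)^2DR .
$$

Only finitely many elements of $\mathcal O_F$ have all conjugates below a given bound, because their characteristic polynomials have bounded integer coefficients. So there are finitely many possibilities for $\eta$. Finally $\eta$ determines the state, whose vectors are proportional to $\eta,\sigma_1(\eta),\sigma_2(\eta)$. ∎

## 5. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** The coordinates of $\xi$ remain linearly independent over $\mathbb Q$. So each step has a finite, non-empty set of admissible moves, and the iteration never stops. By Theorem 2 and induction,

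$$
H(\Phi^ks)\le\max\big(H(s),\,100K\big)\qquad\text{for all }k .
$$

By Lemma 5 and Proposition 6, the orbit is finite. Hence it is eventually periodic. ∎

**Proof of Theorem 1(b).** Part (i) is Proposition 6 with $C=\sqrt3$ and $R=1/\varepsilon$. A state as in (ii) satisfies $H(s)\le H(\Phi s)\le0.99\,H(s)+K$. Thus $H(s)\le100K$, and (ii) follows from (i). ∎

**Proof of Theorem 1(a).** Suppose the triple is conjugate cubic. Then $x/y$ is irrational. The non-negative orthants of the bases in Stage 2 are nested, and since $p_j/q_j\to x/y$, their intersection lies in the plane $\langle\xi,e_3\rangle$. By general position, this plane contains neither $\nu_1$ nor $\nu_2$. So some orthant contains none of $\pm\nu_1,\pm\nu_2$, and Stage 2 ends. Theorem 3 now gives periodicity.

Conversely, suppose the algorithm is eventually periodic. General position and being conjugate cubic are invariant under $GL_3(\mathbb Z)$, so we may start at a periodic state. Let $P\in GL_3(\mathbb Z)$ be the change of basis over one period. Then $\xi,\nu_1,\nu_2$ is an eigenbasis of $P$. Each step keeps $\xi$ positive and strictly decreases $x+y+z$. Hence $P\ne\pm I$, so $P$ is not scalar.

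Every eigenspace of $P$ is therefore spanned by at most two of $\xi,\nu_1,\nu_2$. The eigenspace of a rational eigenvalue would contain a non-zero integer vector, contrary to general position. So the cubic characteristic polynomial of $P$ is irreducible, and the triple is conjugate cubic. ∎

**Remark.** In the "only if" direction, periodicity must refer to the states and not merely to the output matrices. The main stage sees only $\xi$ and the two planes, and Stage 2 tests finitely many signs. Replacing $\nu_1$ by $\nu_1+t\xi$ in a conjugate cubic triple, with $t$ small, therefore leaves the output unchanged. Yet for all but countably many $t$, the new triple is in $\mathbb Z$-general position and is not conjugate cubic.

## 6. The complex case

This section is not needed for Theorem 1. The complex sin²-algorithm of [3] has states $(\xi,\nu,\bar\nu)$, where $\xi$ is real and ordered as before, and the three vectors are linearly independent over $\mathbb C$. It uses the same moves. Its angle is the Hermitian one, so $H$ is still given by (1), with Hermitian norms and $n_2=\bar n_1$.

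**Theorem 7.** *Theorems 2 and 3 also hold for complex states.*

**Proof.** As in [3], multiply $n_1$ by a complex number of modulus one so that $n_1=n+im$, where $n,m\in\xi^\perp$ are real and orthogonal, and $|n|\ge|m|>0$. Then

$$
H=\frac{|n|^2+|m|^2}{2|n||m|}.
$$

Apply the move that Lemma 4 gives for $n$. By (5), the new value of $H$ is

$$
\frac{Q(n)|n|^2+Q(m)|m|^2}{2|n||m|}\le0.99\,H+\frac K2 .
$$

This proves Theorem 2. The argument of Lemma 5, applied to $\operatorname{Re}\nu$ and $\operatorname{Im}\nu$, gives (6) along any orbit. The proofs of Proposition 6 and Theorem 3 then apply unchanged, with $\sigma_2=\bar\sigma_1$. ∎
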